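\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Product structures beyond the scale-invariant bound]{Product structures, holonomy and uniqueness for the Ricci flow beyond the scale-invariant curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cook proved that a complete Ricci flow which starts from a product and satisfies $|\Rm|\le\epsilon(n)/t$ remains a product. We prove this under the bound $|\Rm|\le Ct^{-\gamma}$ for every $C$ and every $\gamma<2$, and we also allow slightly more than quadratic growth in space. In the same class all parallel tensors are preserved, the holonomy group cannot grow, and the Ricci flow is unique. If the initial scalar curvature is bounded below, splitting requires a bound on the Weyl tensor only. In dimension three it then requires no curvature bound on the flow.
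\end{abstract}

\maketitle

\section{Introduction}

Manifolds are connected and have no boundary. A \emph{Ricci flow} is a solution of $\partial_tg=-2\Ric$ that is smooth on $M^n\times[0,T]$. It is \emph{complete} if every $g(t)$ is complete. We write $g_0=g(0)$, fix $x_0\in M$, and put $d(x,t)=d_{g(t)}(x_0,x)$. We denote the scalar curvature by $R$ and the Weyl tensor by $W$.

\subsection*{Previous results}
Complete flows of bounded curvature preserve product structures, by Shi's existence theorem \cite{Shi} and the uniqueness theorem of Chen and Zhu \cite{CZ}. They also preserve the holonomy group, by work of Hamilton \cite{Ham}, Kotschwar \cite{Khol} and Cook--Kotschwar \cite{CK}. For unbounded curvature, the best results we know are the following.

\begin{itemize}
\item Cook \cite{Cook} proved that products are preserved if $|\Rm|\le\epsilon(n)/t$, with $\epsilon(n)$ small.
\item The K\"ahler condition is preserved if $|\Rm|\le C/t$. This is due to Huang--Tam \cite{HT} for small $C$ and to Lee--Tam \cite{LT} for all $C$.
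\item Lee \cite{Lee} proved uniqueness among complete flows with $|\Rm|\le C/t$, for all $C$. Earlier results of Kotschwar \cite{Ken,Kpers} allow some spatial growth, with milder blow-up at $t=0$ and further hypotheses.
\item With no curvature bound on the flow, uniqueness is known on surfaces (Topping \cite{Top}) and for certain nonnegatively curved three-manifolds (Chen \cite{Chen}, Lee \cite{Lee}). Huang and Peng \cite{HP} treat initial metrics with Ricci curvature bounded below and positive injectivity radius. They show that every complete flow from such a metric satisfies $|\Rm|\le\epsilon/t$ for a short time, during which the theorems of Cook and Lee apply.
\end{itemize}

As Cook points out, uniqueness does not directly imply splitting, because flows on the factors are not known to exist.

\subsection*{New results}
Call a pair of positive functions $(k,\psi)$ \emph{admissible} if $k$ is nonincreasing on $(0,T]$, $\psi$ is nondecreasing on $[0,\infty)$, and
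\[
\int_0^Tk(t)\,dt<\infty,\qquad \int_0^\infty\frac{ds}{\psi(s)}=\infty .
\]
Our curvature hypothesis is
\begin{equation}\label{O}
|\Rm|(x,t)\le k(t)^2\,\psi(d(x,t))^2\qquad\text{on }M\times(0,T].
\end{equation}
It holds for an admissible pair if, for example,
\[
|\Rm|\le Ct^{-\gamma}(1+d)^2\log^2(2+d)\qquad\text{with }C<\infty,\ 0\le\gamma<2 .
\]
Let $U_t:(TM,g_0)\to(TM,g(t))$ be Uhlenbeck's bundle isometries, defined by $\partial_tU_t=\Ric\circ U_t$ and $U_0=\mathrm{id}$. They act on all tensors. Let $H_t\subset O(T_{x_0}M,g_0)$ be the full holonomy group of $g(t)$ at $x_0$, pulled back by $U_t$.

\begin{mainthm}\label{A}
Let $g(t)$ be a complete Ricci flow satisfying \eqref{O} for an admissible pair. Then the following hold for all $t\in[0,T]$.
\begin{enumerate}
\item If $(M,g_0)=(\hat M\times\check M,\hat g_0\oplus\check g_0)$, then $g(t)=\hat g(t)\oplus\check g(t)$, where $\hat g(t)$ and $\check g(t)$ are complete Ricci flows on $\hat M$ and $\check M$.
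\item If $P_0$ is a $g_0$-parallel tensor field, then $U_tP_0$ is $g(t)$-parallel. If $(g_0,J)$ is K\"ahler, then so is $(g(t),J)$.
\item $H_t\subset H_0$, with equality if $\psi$ is bounded.
\end{enumerate}
\end{mainthm}

Cook's theorem is part (1) with $k^2=\epsilon(n)/t$ and $\psi=1$. The next result places no bound on the Ricci tensor of the flow.

\begin{mainthm}\label{B}
For each $n\ge3$ there is $\epsilon_n>0$ with the following property. Let $g(t)$ be a complete Ricci flow on $M^n$ such that, for some constant $a>0$,
\[
R(g_0)\ge-a\qquad\text{and}\qquad |W|\le\frac{\epsilon_n}{t}+a .
\]
Then $U_t\omega_0$ is $g(t)$-parallel for every $g_0$-parallel differential form $\omega_0$, and conclusion \emph{(1)} of Theorem \ref{A} holds.
\end{mainthm}

For $n=3$ the Weyl tensor vanishes. Complete Ricci flows on a surface are determined by their initial metric \cite{Top}, so we obtain:

\begin{cor}\label{three}
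Let $(\Sigma^2,h_0)$ be complete with Gauss curvature bounded below. Every complete Ricci flow on $\Sigma\times\R$ or $\Sigma\times S^1$ starting from $h_0+dz^2$ equals $h(t)+dz^2$ for as long as it exists, where $h(t)$ is the unique complete Ricci flow starting from $h_0$.
\end{cor}

No noncollapsing is assumed here. Such flows can develop unbounded curvature even when $h_0$ has bounded curvature \cite{GT}.

The same method extends Lee's uniqueness theorem.

\begin{mainthm}\label{C}
Let $g(t)$ and $\tilde g(t)$ be complete Ricci flows on $M\times[0,T]$ with $g(0)=\tilde g(0)$. Suppose that each satisfies \eqref{O}, with its own distance function, for the same admissible pair. Then $g(t)=\tilde g(t)$ for all $t$.
\end{mainthm}

When $\psi=1$, completeness need only be assumed at $t=0$ in Theorems \ref{A} and \ref{C}. In that form Theorem \ref{C} holds for $|\Rm|\le Ct^{-\gamma}$ with $\gamma<2$ and fails for $\gamma=2$; see Section \ref{sharp}. We do not know whether the exponent $2$ is optimal in Theorem \ref{A}, or in Theorem \ref{C} among flows that are complete at all times.

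\subsection*{Method}
For the equation $\partial_tu=\Delta u+\lambda^2u$, a disturbance of bounded size spreads at speed comparable to $\lambda$, as in the Fisher--KPP equation. Admissibility says that a front of speed $k(t)\psi(d)$ cannot arrive from infinity in finite time. Lemma \ref{MP} turns this into a maximum principle valid on every complete Ricci flow. It is localized with Perelman's distance estimate \cite{Per}, as in \cite{Chen,LT}.

Cook extends the product structure in time by an ODE. We extend it by the heat equation, as was done for one-forms and vector fields in \cite{IK,Bre,HP}. Theorem \ref{B} also uses the idea of Anderson and Chow \cite{AC} of comparing with the scalar curvature. Theorem \ref{C} uses the difference system of Kotschwar \cite{Kback}, prolonged to second derivatives of curvature as in \cite{Cook}.

\section{Preliminaries}\label{prelim}

We write $\Box=\partial_t-\Delta_{g(t)}$. In Sections \ref{prelim}--\ref{uniq}, $g(t)$ is a complete Ricci flow.

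\subsection*{The distance function}
Fix $t_1$ and $s>0$. For $t$ near $t_1$, the metric $g(t)$ is uniformly close to $g(t_1)$ on the compact set $\overline B_{g(t_1)}(x_0,s+1)$, so this set contains $\overline B_{g(t)}(x_0,s)$. It follows that $d$ is continuous, that it is locally Lipschitz in $t$, and that $\{d\le s\}$ is compact in $M\times[0,T]$.

We recall the estimates of \cite[Lemma 8.3]{Per}. If $\gamma$ is a unit speed minimizing geodesic along which $|\Rm|\le\lambda^2$, the second variation formula gives
\begin{equation}\label{len}
\partial_t\,\mathrm{Length}_{g(t)}(\gamma)=-\int_\gamma\Ric(\gamma',\gamma')\ge-4n\lambda .
\end{equation}
Suppose $d(x,t)\ge1$, and let $\gamma$ minimize from $x_0$ to $x$ at time $t$. Put $f(\sigma)=\min(\sigma,1)$. For small parallel fields $V$ along $\gamma$, the curves $\sigma\mapsto\exp_{\gamma(\sigma)}(fV)$ join $x_0$ to the points near $x$. Their lengths at nearby times define a smooth function $\bar d\ge d$ near $(x,t)$. At $(x,t)$ we have $\bar d=d$, $|\nabla\bar d|=1$ and
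\[
\Box\bar d=-(n-1)-\int_0^1(1-f^2)\Ric(\gamma',\gamma')\,d\sigma .
\]
This is bounded below uniformly, because $\{d\le1\}$ is compact.

Fix a smooth convex function $\chi$ with $\chi=2$ on $[0,1]$ and $\chi(s)=s$ for $s\ge3$. Put $r=\chi(d)\ge d$. Then there is a constant $C_0\ge1$, depending on the flow, with the following property. Near each point there is a smooth function $\bar r\ge r$ such that, at that point,
\begin{equation}\label{bar}
\bar r=r,\qquad|\nabla\bar r|\le1,\qquad\Box\bar r\ge-C_0 .
\end{equation}
Indeed, take $\bar r=\chi(\bar d)$ if $d\ge1$ and $\bar r=2$ otherwise. If \eqref{O} holds, then by \eqref{len} we also have, at that point,
\begin{equation}\label{bart}
\partial_t\bar r\ge-4n\,k(t)\psi(d).
\end{equation}

\subsection*{Normalizing an admissible pair}
Any admissible pair can be enlarged to a smooth admissible pair with
\begin{equation}\label{norm}
\psi\ge1,\qquad\psi'\le\psi^2,\qquad k\ge t^{-1/2},\qquad|k'|\le k^3,
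\end{equation}
and with $k$ larger than any given constant. To see this, let $\eta$ be a smooth probability density supported in $(\frac12,1)$, and put
\[
k_1(t)=t^{-2/3}+\int k(\sigma t)\eta(\sigma)\,d\sigma,\qquad
\frac1{\psi_1(s)}=\int\frac{\eta(\sigma)}{\psi(s+\sigma)}\,d\sigma .
\]
Then $k(t)\le k_1(t)\le t^{-2/3}+k(t/2)$ and $\psi(s)\le\psi_1(s)\le\psi(s+1)$. Moving the derivative onto $\eta$ gives $|k_1'|\le Ct^{-2}\le Ck_1^3$, because $k$ is integrable. It also gives $|(1/\psi_1)'|\le C$. Now multiply $k_1$ and $\psi_1$ by large constants.

\subsection*{Shrinking domains}
Given a smooth admissible pair and constants $\beta>0$ and $L\ge3$, define $\rho$, $\lambda$ and $\Omega$ by
\begin{equation}\label{cone}
\int_L^{\rho(t)}\frac{ds}{\psi(s)}=\beta\int_t^Tk,\qquad
\lambda(t)=k(t)\psi(\rho(t)),\qquad
\Omega=\{(x,t):r(x,t)\le\rho(t)\}.
\end{equation}
By admissibility, $\rho$ is finite and continuous on $[0,T]$. Hence $\Omega=\{d\le\rho\}$ is \emph{compact}. Moreover $\rho\ge L$, $\rho'=-\beta\lambda$, the function $\lambda$ is nonincreasing, and $k\psi(d)\le\lambda$ on $\Omega$.

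\section{A maximum principle}

The next lemma assumes no curvature bound.

\begin{lem}\label{MP}
Let $(k,\psi)$ be admissible. Let $z$ be continuous on $M\times[0,T]$ and smooth on $\{z>0\}$, with $z(\cdot,0)\le0$. Let $F$ be a bounded smooth function and $V$ a locally bounded function on $M\times[0,T]$. Suppose that on $\{z>0\}$
\[
\Box z\le Vz,\qquad V\le k(t)^2\psi(d)^2,\qquad\Box F\le-z^2 .
\]
Then $z\le0$ on $M\times[0,T]$.
\end{lem}

\begin{proof}
We may assume \eqref{norm}, $k\ge C_0$ and $F\ge0$. Use \eqref{cone} with $\beta=7$. Choose $N>0$ with $V\le N^2$ on $\Omega$, and put $\mu=\min(\lambda,N)$. This function is nonincreasing and extends continuously to $t=0$. We have $V\le\mu^2$ on $\Omega\cap\{z>0\}$. On $\Omega$ define the continuous functions
\[
\phi=\int_0^{\rho-r}e^{\mu(t)s}\,ds,\qquad G=\phi^2z_+^2+7F .
\]
Let $G$ attain its maximum over $\Omega$ at $(x_1,t_1)$. We claim that $\phi z_+=0$ there.

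Suppose not. Then $t_1>0$, and $r<\rho$ and $z>0$ near $(x_1,t_1)$. Put $m=\mu(t_1)$, take $\bar r$ as in \eqref{bar}, and set
\[
\varphi=\frac{e^{m(\rho-\bar r)}-1}{m}.
\]
At nearby points with $t\le t_1$ we have $0<\varphi\le\phi$, with equality at $(x_1,t_1)$. Hence
\begin{equation}\label{max}
\Box(\varphi^2z^2+7F)\ge0\qquad\text{at }(x_1,t_1).
\end{equation}
Write $y=m\varphi(x_1,t_1)>0$. Since $\lambda\ge C_0$ and $\lambda\ge m$, at this point
\[
|\nabla\varphi|\le1+y,\qquad
\Box\varphi\le(1+y)(-7\lambda+C_0)\le-6m(1+y).
\]
Using $8|\varphi z\langle\nabla\varphi,\nabla z\rangle|\le2\varphi^2|\nabla z|^2+8z^2|\nabla\varphi|^2$, we find
\begin{align*}
\Box(\varphi^2z^2)
&=2\varphi^2z\Box z+2z^2\varphi\Box\varphi-2\varphi^2|\nabla z|^2-2z^2|\nabla\varphi|^2-8\varphi z\langle\nabla\varphi,\nabla z\rangle\\
&\le z^2\bigl(2y^2-12y(1+y)+6(1+y)^2\bigr)=(6-4y^2)z^2 .
\end{align*}
Thus $\Box(\varphi^2z^2+7F)\le-z^2<0$, contradicting \eqref{max}. This proves the claim.

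It follows that $\phi^2z_+^2\le7\sup F$ on $\Omega$. Where $r<L$ we have $\phi\ge L-r$, so
\[
z_+^2\le\frac{7\sup F}{(L-r)^2}.
\]
Let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection*{The heat flow of a parallel tensor}
Let $D_t=U_t\circ\partial_t\circ U_t^{-1}$, acting on tensors, so that $D_tg=0$. Let $P_0\ne0$ be a $g_0$-parallel section of a tensor bundle $E$, or of $E=\Lambda^pT^*M$. Normalize it so that $|P_0|=1$. There is a smooth section $P$ of $E$ over $M\times[0,T]$ with
\begin{equation}\label{heat}
D_tP=\Delta P,\qquad P(0)=P_0,\qquad|P|\le1 .
\end{equation}
To construct it, note that every solution of $D_tP=\Delta P$ satisfies
\begin{equation}\label{P2}
\Box|P|^2=-2|\nabla P|^2 .
\end{equation}
Exhaust $M$ by smooth relatively compact domains. On each, solve this linear equation with zero boundary values and initial value $\zeta_jP_0$. Here $0\le\zeta_j\le1$ is a cutoff function supported in the domain, and $\zeta_j=1$ on any given compact set for large $j$. The solutions have norm at most $1$ by \eqref{P2}. Local Schauder estimates up to $t=0$ then give a subsequence converging smoothly on compact subsets of $M\times[0,T]$. If $M$ is compact, solve on $M$ directly.

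Work in an orthonormal frame $e_i$, and let $\cR_{ij}=[\nabla_i,\nabla_j]\in\mathrm{End}(E)$ be the curvature of $E$. Summing over $j$, we have
\begin{align*}
\Delta\nabla_iP&=\nabla_i\Delta P+R_{ij}\nabla_jP+(\nabla_j\cR_{ji})P-2\cR_{ij}\nabla_jP,\\
D_t\nabla_iP&=\nabla_iD_tP+R_{ij}\nabla_jP+(\nabla_j\cR_{ji})P .
\end{align*}
The first line follows from the Ricci identity. The second follows from the formula $\partial_t\Gamma_{ij}^l=-\nabla_iR_{jl}-\nabla_jR_{il}+\nabla_lR_{ij}$ and the contracted Bianchi identity; compare \cite[Lemma 4.3]{Khol}. Subtracting gives
\[
(D_t-\Delta)\nabla_iP=2\cR_{ij}\nabla_jP .
\]
Put $u=|\nabla P|$. Then $u(\cdot,0)=0$, and by Kato's inequality
\begin{equation}\label{kato}
u\,\Box u\le2\sum_{i,j}\langle\cR_{ij}\nabla_jP,\nabla_iP\rangle\qquad\text{on }\{u>0\}.
\end{equation}
None of this uses \eqref{O}.

\subsection*{Proof of (2)}
By \eqref{kato}, $\Box u\le c|\Rm|u$ on $\{u>0\}$, where $c$ depends only on $n$ and the type of $P$. Apply Lemma \ref{MP} with $z=u$, $V=c|\Rm|$, $F=|P|^2$ and the pair $(\sqrt c\,k,\psi)$. It gives $\nabla P=0$. Then $D_tP=\Delta P=0$, so $P=U_tP_0$, and this tensor is parallel.

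If $(g_0,J)$ is K\"ahler, then $J_t=U_tJU_t^{-1}$ is a parallel orthogonal complex structure for $g(t)$. It therefore commutes with $\Ric$, and $\partial_tJ_t=[\Ric,J_t]=0$.

\subsection*{Proof of (1)}
Let $\Pi_0$ be the $g_0$-orthogonal projection onto $T\hat M$. By (2), the $g(t)$-orthogonal projection $\Pi_t=U_t\Pi_0U_t^{-1}$ is parallel. A parallel orthogonal projection commutes with $\Ric$, so $\partial_t\Pi_t=[\Ric,\Pi_t]=0$. Thus the fixed distributions $T\hat M$ and $T\check M$ are orthogonal and parallel for every $g(t)$.

In product coordinates $(x^i,y^\alpha)$ this gives $g_{i\alpha}=0$ and
\[
\partial_\alpha g_{ij}=g(\nabla_i\partial_\alpha,\partial_j)+g(\partial_i,\nabla_j\partial_\alpha)=0 .
\]
Likewise $\partial_ig_{\alpha\beta}=0$. Hence $g(t)=\hat g(t)\oplus\check g(t)$. The factors are complete, and they solve the Ricci flow because the Ricci tensor of a product splits.

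\subsection*{Proof of (3)}
Let $H_t^0\subset H_t$ be the restricted holonomy group. It is compact and connected \cite[Chapter 10]{Besse}. A compact subgroup of $O(n)$ is the common stabilizer of the tensors it fixes, because its invariant polynomials on $(\R^n)^n$ separate orbits.

Each tensor fixed by $H_0^0$ extends to a $g_0$-parallel field on the universal cover. The lifted flow satisfies \eqref{O}, since the covering map does not increase distances and $\psi$ is nondecreasing. By (2), these fields are parallel for all the connections $U_t^{-1}\circ\nabla^{g(t)}\circ U_t$. Fix a loop at $x_0$, and let $\tau_t$ be the parallel transport of this connection around it. Lifting the loop shows that $\tau_0^{-1}\tau_t$ fixes every tensor fixed by $H^0_0$. Therefore
\begin{equation}\label{tau}
\tau_t\in\tau_0H_0^0 .
\end{equation}
This gives $H_t\subset H_0$ and $H_t^0\subset H_0^0$. Starting the flow at time $s$, we also get $H_t^0\subset H_s^0$ for $s\le t$.

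Suppose that $\psi$ is bounded, and let $0<s<t$. The flow has bounded curvature on $[s,t]$. Kotschwar \cite{Khol} proved that the restricted holonomy group of a complete flow of bounded curvature is constant up to isomorphism. So the connected groups $H_t^0\subset H_s^0$ have the same dimension and are equal. For a contractible loop, $\tau_0=\lim_{s\to0}\tau_s$ then lies in the closed group $H_t^0$. Hence $H_0^0=H_t^0$. Now \eqref{tau} gives $\tau_0\in\tau_tH_t^0\subset H_t$ for every loop, so $H_0=H_t$. \qed

\section{Proof of Theorem \ref{B}}

At a given point choose an orthonormal frame that diagonalizes $\Ric$. Write the eigenvalues as $R/n+\nu_i$, so that $\sum\nu_i=0$ and $|\Ric|^2=R^2/n+|\nu|^2$. The tensor $\Rm-W$ is diagonal on the bivectors $e_i\wedge e_j$, with sectional curvatures
\[
K_{ij}=\alpha_i+\alpha_j\quad(i\ne j),\qquad\alpha_i=\frac{R}{2n(n-1)}+\frac{\nu_i}{n-2}.
\]
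Put $K_{ii}=0$, and let $\Lambda$ be the largest eigenvalue of the symmetric matrix $K$. Since $K$ is trace free, $0\le\Lambda\le c|\Ric|$ for some $c=c(n)$.

For $n=3$ the next lemma is essentially the inequality of Anderson and Chow \cite{AC}.

\begin{lem}\label{alg}
$R\Lambda\le|\Ric|^2$.
\end{lem}

\begin{proof}
Let $h\in\R^n$ be a unit vector with $\langle Kh,h\rangle=\Lambda$. Write $h_i=m+y_i$ with $\sum y_i=0$. Put $s=|y|^2$ and $q_i=y_i^2-s/n$. Then $nm^2+s=1$.

We first bound $|q|$. For $i\ne j$, the Cauchy--Schwarz inequality applied to the other $n-2$ entries of $y$ gives $(y_i+y_j)^2\le(n-2)(s-y_i^2-y_j^2)$. We also have
\[
\sum_{i<j}(y_i-y_j)^2=ns,\qquad
\sum_{i<j}(y_i-y_j)^2(y_i^2+y_j^2)=n\sum_iy_i^4+s^2=n|q|^2+2s^2 .
\]
Therefore
\[
n|q|^2=\sum_{i<j}(y_i-y_j)^2(y_i+y_j)^2\le(n-2)\bigl((n-2)s^2-n|q|^2\bigr),
\]
that is, $|q|\le(n-2)s/\sqrt{n(n-1)}$. So the vector $b=my-q/(n-2)$ satisfies
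\[
|b|^2\le s\Bigl(|m|+\sqrt{\tfrac{s}{n(n-1)}}\Bigr)^2
\le s\,(nm^2+s)\Bigl(\frac1n+\frac1{n(n-1)}\Bigr)=\frac s{n-1}.
\]
Next, $h_i(nm-h_i)=\frac{n-1}n-s+(n-2)b_i$ and $\sum b_i=0$. Hence
\[
\Lambda=2\sum_i\alpha_ih_i(nm-h_i)=\frac Rn-\frac{Rs}{n-1}+2\langle\nu,b\rangle ,
\]
and
\[
|\Ric|^2-R\Lambda=|\nu-Rb|^2+R^2\Bigl(\frac s{n-1}-|b|^2\Bigr)\ge0 .\qedhere
\]
\end{proof}

Let $\omega_0$ be a parallel $p$-form of norm $1$. Let $P$ solve \eqref{heat} with $P_0=\omega_0$, and let $u=|\nabla P|$.

\begin{lem}\label{forms}
After enlarging $c=c(n)$, we have $\Box u\le(2\Lambda+c|W|)u$ on $\{u>0\}$.
\end{lem}

\begin{proof}
The Weyl tensor contributes at most $c|W|u^2$ to the right side of \eqref{kato}. Let $\varepsilon_i$ be exterior multiplication by $e^i$, and let $\iota_i$ be its adjoint. For $i\ne j$, the contribution of $\Rm-W$ to $\cR_{ij}$ is
\[
K_{ij}(\varepsilon_i\iota_j-\varepsilon_j\iota_i)=K_{ij}(\varepsilon_i\iota_j+\iota_i\varepsilon_j).
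\]
Put $S_i=\nabla_iP$. The contribution of $\Rm-W$ to $\sum\langle\cR_{ij}S_j,S_i\rangle$ is then
\[
\sum_{i,j}K_{ij}\bigl(\langle\iota_jS_j,\iota_iS_i\rangle+\langle\varepsilon_jS_j,\varepsilon_iS_i\rangle\bigr)
\le\Lambda\sum_i\bigl(|\iota_iS_i|^2+|\varepsilon_iS_i|^2\bigr)=\Lambda u^2 .\qedhere
\]
\end{proof}

We now prove Theorem \ref{B} with $\epsilon_n=3/(4c)$.

\medskip\noindent\emph{Step 1: comparison with the scalar curvature.}
On any complete Ricci flow, $R(g_0)\ge-a$ implies $R\ge-a$ at all times \cite[Corollary 2.3]{Chen}. So $v=R+2a$ is positive, and $\Box v=2|\Ric|^2$. Put $\Lambda_1=(\Lambda-2c^2a)_+$. We claim that
\begin{equation}\label{L1}
\Lambda_1v\le|\Ric|^2 .
\end{equation}
If $\Lambda\ge c^2v$, then $\Lambda v\le\Lambda^2/c^2\le|\Ric|^2$. Otherwise Lemma \ref{alg} gives $\Lambda v\le|\Ric|^2+2a\Lambda\le|\Ric|^2+2c^2av$. In both cases \eqref{L1} follows.

Let $w=c|W|+4c^2a$, so that $\Box u\le(2\Lambda_1+w)u$ on $\{u>0\}$. For $0<\delta\le1$ define
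\[
\theta(t)=\delta\,t^{3/4}e^{(c+4c^2)at},\qquad z=u-\theta v .
\]
The bound on $W$ gives $\theta'\ge w\theta$. On $\{z>0\}$ we have $t>0$, $0<z\le u$ and
\[
\Box z\le2\bigl(\Lambda_1u-\theta|\Ric|^2\bigr)+wz .
\]
If $\Lambda_1\ge c^2u/\theta$, the bracket is nonpositive, because $|\Ric|^2\ge\Lambda_1^2/c^2$. Otherwise \eqref{L1} bounds it by $\Lambda_1z\le c^2uz/\theta$. Thus
\begin{equation}\label{z}
\Box z\le Vz\quad\text{on }\{z>0\},\qquad\text{where }V=\frac{2c^2u}{\theta}+w .
\end{equation}

\medskip\noindent\emph{Step 2: an a priori gradient bound.}
By \eqref{z}, on $\{z>0\}$ we have
\[
\Box(\theta z)\le2c^2u^2+2\theta'u\le(2c^2+1)u^2+(\theta')^2 .
\]
The function $(\theta')^2=O(t^{-1/2})$ is integrable. Put
\[
Z=\theta z-(c^2+1)(1-|P|^2)-\int_0^t(\theta')^2 .
\]
Then $Z(\cdot,0)=0$. On $\{Z>0\}$ we have $z>0$ and $Z\le\theta(T)u$, and \eqref{P2} gives $\Box Z\le0$. Lemma \ref{MP}, applied to $Z$ with zero potential and $F=\theta(T)^2|P|^2$, gives $Z\le0$. Hence
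\[
u\le\theta v+C_1/\theta\qquad\text{on }M\times(0,T],
\]
with $C_1$ independent of $\delta\in(0,1]$. Replacing $\delta$ by $\delta/2$ gives $u\le\frac12\theta v+2C_1/\theta$. Since $\theta v<u$ on $\{z>0\}$, we conclude that
\begin{equation}\label{ub}
u\le4C_1/\theta\qquad\text{on }\{z>0\}.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
By \eqref{ub} and the bound on $W$, the potential in \eqref{z} satisfies $V\le C_\delta t^{-3/2}$ on $\{z>0\}$. The tensor $\nabla P$ is smooth and vanishes at $t=0$, so $u=O(t)$ on compact sets. Hence $V$, extended by $w$ at $t=0$, is locally bounded on $M\times[0,T]$. Apply Lemma \ref{MP} with $k=C_\delta^{1/2}t^{-3/4}$, $\psi=1$ and $F=|P|^2$. It gives $u\le\theta v$. Letting $\delta\to0$ gives $u=0$. As before, $D_tP=0$, so $U_t\omega_0=P$ is parallel.

Now let $g_0$ be a product. The hypotheses lift to covers. So, to show that $\Pi_t=U_t\Pi_0U_t^{-1}$ is parallel, we may assume that $\hat M$ is oriented. Take $\omega_0$ to be the pullback of its volume form. The kernel of the parallel form $U_t\omega_0$ is $U_t(T\check M)=\ker\Pi_t$, so $\Pi_t$ is parallel. The proof of Theorem \ref{A}(1) now applies unchanged. \qed

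\section{Proof of Theorem \ref{C}}\label{uniq}

Tildes refer to $\tilde g$. Norms, $\nabla$ and $\Box$ refer to $g$ unless marked otherwise. Put $Q_j=\nabla^j\Rm$ and $\tilde Q_j=\tilde\nabla^j\widetilde{\Rm}$, regarded as covariant tensors, and let
\[
h=\tilde g-g,\qquad A=\tilde\Gamma-\Gamma,\qquad X_j=\tilde Q_j-Q_j .
\]
For a positive piecewise smooth function $\mu(t)$ define
\[
\cX=\sum_{j=0}^2\mu^{-2j-4}|X_j|^2,\qquad
\cY=|h|^2+\mu^{-2}|A|^2+\mu^{-4}|\nabla A|^2 .
\]
In this section time derivatives are taken from the left.

\begin{lem}\label{sys}
There is $c_1=c_1(n)\ge1$ with the following property. At any point where $\cY\le\frac14$, $|\mu'|\le2\mu^3$, and $|Q_j|,\,|\tilde Q_j|_{\tilde g}\le\mu^{j+2}$ for $0\le j\le4$, we have
\[
\cX\le c_1,\qquad\Box\cX\le c_1\mu^2(\cX+\cY),\qquad\partial_t\cY\le c_1\mu^2(\cX+\cY).
\]
\end{lem}

\begin{proof}
Here $C$ depends only on $n$, and $*$ denotes a universal linear combination of contractions of a tensor product. Since $\cY\le\frac14$, we have $\frac12g\le\tilde g\le\frac32g$, $|\tilde g^{-1}-g^{-1}|\le C|h|$ and $|A|\le\mu$. In particular $\cX\le C$.

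Both flows satisfy the standard equations
\[
\partial_tg=g^{-1}*Q_0,\qquad\partial_t\Gamma=g^{-1}*g^{-1}*Q_1,\qquad
\partial_tQ_j=\Delta Q_j+\sum_{i=0}^jg^{-1}*g^{-1}*Q_i*Q_{j-i}.
\]
Moreover
\[
\partial_t\nabla A=(\tilde\nabla\partial_t\tilde\Gamma-\nabla\partial_t\Gamma)+A*\partial_t\tilde\Gamma+A*\partial_t\Gamma .
\]
Taking differences, we obtain
\begin{align*}
|\partial_th|&\le C(|X_0|+\mu^2|h|),\\
|\partial_tA|&\le C(|X_1|+\mu^3|h|),\\
|\partial_t\nabla A|&\le C(|X_2|+\mu^4|h|+\mu^3|A|).
\end{align*}
For any tensor $S$,
\[
\nabla^2S=\tilde\nabla^2S+A*\tilde\nabla S+\nabla A*S+A*A*S .
\]
Use this with $S=\tilde Q_j$ to estimate $(\tilde\Delta-\Delta)\tilde Q_j$. For $j\le2$ the result is
\[
|\Box X_j|\le C\Bigl(\mu^{j+4}|h|+\mu^{j+3}|A|+\mu^{j+2}|\nabla A|+\sum_{i=0}^j\mu^{j-i+2}|X_i|\Bigr).
\]
Now differentiate $\cX$ and $\cY$, and discard the terms $-2|\nabla X_j|^2$. The time derivatives of $g$ and $\mu$ contribute at most $C\mu^2(\cX+\cY)$. The lemma follows from the Cauchy--Schwarz inequality.
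\end{proof}

Fix $\beta=4n+13c_1^2$.

\medskip\noindent\emph{Step 1: derivative bounds.}
We may assume \eqref{norm} and $k\ge1$. Given $(x,t)$ with $t>0$, let
\[
\ell=\bigl(8n\,k(t/2)\,\psi(d(x,t)+2)\bigr)^{-1}.
\]
Then $\ell\le1$ and $\ell^2\le t/2$. By \eqref{len}, $\partial_sd(x,s)\ge-1/(2\ell)$ for almost every $s\in[t-\ell^2,t]$ at which $d(x,s)\le d(x,t)+2$. By continuity, $d(x,s)\le d(x,t)+\ell/2$ on this whole interval. Therefore $|\Rm|\le\ell^{-2}$ on $B_{g(s)}(x,\ell)$ for all $s\in[t-\ell^2,t]$. All these balls contain the fixed ball $B_{g(t-\ell^2)}(x,e^{-n}\ell)$. Shi's local estimates \cite{Shi,Ham} now give $|Q_j|(x,t)\le C(n,j)\ell^{-j-2}$. The same argument applies to $\tilde g$.

Replace $(k,\psi)$ by a normalized enlargement of the admissible pair $(Ck(t/2),\psi(2s+2))$, with $C$ large. We then have \eqref{norm}, $k\ge\max(C_0,\beta)$, and
\begin{equation}\label{shi}
|Q_j|\le\bigl(k\,\psi(d)\bigr)^{j+2},\qquad
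|\tilde Q_j|_{\tilde g}\le\bigl(k\,\psi(\tilde d/2)\bigr)^{j+2}\qquad(0\le j\le4).
\end{equation}

\medskip\noindent\emph{Step 2: the barrier.}
Take $\rho$, $\lambda$ and $\Omega$ from \eqref{cone}, for the flow $g$. By \eqref{norm},
\[
|\lambda'|\le k^3\psi(\rho)+\beta k^2\psi(\rho)^3\le2\lambda^3 .
\]
Since $\Omega$ is compact, there is $N\ge1$ with $|Q_j|,\,|\tilde Q_j|_{\tilde g}\le N^{j+2}$ on $\Omega$ for $j\le4$. Put
\[
\mu=\min(\lambda,N),\qquad b=e^{-\mu(\rho-r)} .
\]
Then $\mu\ge1$ and $-2\mu^3\le\mu'\le0$. The functions $\cX$, $\cY$ and $b$ are continuous up to $t=0$, and $0<b\le1$ on $\Omega$.

At a point $(x,t)\in\Omega$ with $t>0$, replace $r$ by $\bar r$ in the definition of $b$. This gives a function $\bar b\ge b$ near $(x,t)$, equal to $b$ at $(x,t)$. By \eqref{bar} and \eqref{bart}, at that point
\begin{equation}\label{b}
\begin{aligned}
\partial_t\bar b&\ge\mu(\beta\lambda-4n\lambda)\,b\ge13c_1^2\mu^2b,\\
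\Box\bar b&\ge\mu(\beta\lambda-C_0-\mu)\,b\ge13c_1^2\mu^2b .
\end{aligned}
\end{equation}
Also $\partial_t(\rho-\bar r)\le(4n-\beta)\lambda<0$ there. Consequently
\begin{equation}\label{back}
(x,s)\in\Omega\quad\text{for all }s<t\text{ close to }t .
\end{equation}

\medskip\noindent\emph{Step 3: comparison.}
We claim that
\begin{equation}\label{claim}
\cX<2c_1b\quad\text{and}\quad\cY<\tfrac14b\qquad\text{on }\Omega .
\end{equation}
Both hold at $t=0$, where $\cX=\cY=0$. If the claim fails, then by compactness it fails at a point $(x_1,t_1)\in\Omega$ with $t_1>0$ minimal.

By \eqref{back} and continuity, both inequalities hold in non-strict form on the whole time-$t_1$ slice of $\Omega$. This slice is a $g(t_1)$-ball about $x_0$ on which $|h|\le\frac12$, so $\tilde d\le2d$ on it. By \eqref{shi} and the choice of $N$, Lemma \ref{sys} applies at $(x_1,t_1)$. Since $\cX+\cY\le3c_1b$ there, it gives
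\begin{equation}\label{at}
\cX\le c_1,\qquad\Box\cX\le3c_1^2\mu^2b,\qquad\partial_t\cY\le3c_1^2\mu^2b .
\end{equation}

Suppose that $\cY=b/4$ at $(x_1,t_1)$. By \eqref{back}, $\cY<\bar b/4$ at $(x_1,s)$ for $s<t_1$ close to $t_1$. Hence $\partial_t\cY\ge\frac14\partial_t\bar b\ge\frac{13}4c_1^2\mu^2b$ by \eqref{b}. This contradicts \eqref{at}.

Suppose instead that $\cX=2c_1b$ at $(x_1,t_1)$. Then $b\le\frac12$ by \eqref{at}, so $r<\rho$ near this point. Thus $\cX-2c_1\bar b\le0$ at all nearby points with $t\le t_1$, with equality at $(x_1,t_1)$. Hence $\Box\cX\ge2c_1\Box\bar b\ge26c_1^3\mu^2b$. This again contradicts \eqref{at}, and \eqref{claim} is proved.

Finally, \eqref{claim} gives $|h|^2\le e^{-(L-r)}$ wherever $r\le L$. Letting $L\to\infty$ gives $h=0$. \qed

\section{The exponent $2$}\label{sharp}

\begin{lem}
Let $g(t)$ be a Ricci flow with $g_0$ complete and $|\Rm|\le k(t)^2$, where $k>0$ is integrable. Then every $g(t)$ is complete.
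\end{lem}

\begin{proof}
We may assume that $M$ is noncompact. Let $\ell(t)$ be the $g(t)$-distance from $x_0$ to the complement of $B_{g_0}(x_0,s)$. The closure of this ball is compact, so $\ell$ is Lipschitz and $\ell(t)$ is the length of a minimizing geodesic. By \eqref{len}, $\ell'\ge-4nk$ almost everywhere. Thus $\ell(t)\ge s-4n\int_0^Tk$. Since $s$ is arbitrary, every $g(t)$-bounded set is relatively compact.
\end{proof}

Together with Theorem \ref{C}, this shows that for $\gamma<2$ a complete metric is the initial value of at most one Ricci flow on $[0,T]$ with $\sup_M|\Rm|=O(t^{-\gamma})$.

This statement is false for $\gamma=2$. Let $g_0$ be the complete conformal hyperbolic metric on the punctured unit disc. Topping and Yin \cite[Theorems 1.1 and 1.2]{TY} show that there is a complete solution $g_{cc}(t)$, $t>0$, on the whole disc with two properties. It converges to $g_0$ locally smoothly on the punctured disc as $t\to0$, and its Gauss curvature is at most $C/t^2$ for small $t$. Its Gauss curvature is also at least $-1/(2t)$, by \cite[Corollary 2.3]{Chen}. The restriction of $g_{cc}$ to the punctured disc is therefore a Ricci flow starting from $g_0$ with $\sup|\Rm|=O(t^{-2})$. It is incomplete for $t>0$, so it differs from the flow $(1+2t)g_0$.

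\begin{thebibliography}{99}

\bibitem{AC} G. Anderson and B. Chow, \emph{A pinching estimate for solutions of the linearized Ricci flow system on 3-manifolds}, Calc. Var. Partial Differential Equations 23 (2005).

\bibitem{Besse} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{Bre} S. Brendle, \emph{Ancient solutions to the Ricci flow in dimension 3}, Acta Math. 225 (2020).

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

\bibitem{Cook} M. Cook, \emph{Preservation of product structures under the Ricci flow with instantaneous curvature bounds}, arXiv:2202.04740.

\bibitem{CK} M. Cook and B. Kotschwar, \emph{The full holonomy group under the Ricci flow}, arXiv:1912.12240.

\bibitem{GT} G. Giesen and P. M. Topping, \emph{Ricci flows with bursts of unbounded curvature}, Comm. Partial Differential Equations 41 (2016).

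\bibitem{Ham} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry 2 (1995).

\bibitem{HP} S. Huang and Z. Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

\bibitem{HT} S. Huang and L.-F. Tam, \emph{K\"ahler--Ricci flow with unbounded curvature}, arXiv:1506.00322.

\bibitem{IK} T. Ilmanen and D. Knopf, \emph{A lower bound for the diameter of solutions to the Ricci flow with nonzero $H^1(M^n;\R)$}, Math. Res. Lett. 10 (2003).

\bibitem{Kback} B. Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010).

\bibitem{Khol} B. Kotschwar, \emph{Ricci flow and the holonomy group}, J. Reine Angew. Math. 690 (2014).

\bibitem{Ken} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. 22 (2014).

\bibitem{Kpers} B. Kotschwar, \emph{Short-time persistence of bounded curvature under the Ricci flow}, arXiv:1507.08246.

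\bibitem{Lee} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, arXiv:2503.20292.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles along Ricci flow}, arXiv:2005.03189.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem{Top} P. M. Topping, \emph{Uniqueness of instantaneously complete Ricci flows}, Geom. Topol. 19 (2015).

\bibitem{TY} P. M. Topping and H. Yin, \emph{Rate of curvature decay for the contracting cusp Ricci flow}, arXiv:1606.07877.

\end{thebibliography}

\end{document}
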